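\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Td}{\mathbb T^d}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{\mathrm d}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\cL}{\mathscr L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}

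\begin{document}

\title[The stochastic conserved Allen--Cahn equation in the full parabolic range]
{The conserved Allen--Cahn equation with logarithmic potential and conservative
noise: strong solutions in the full parabolic range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Conserved Allen--Cahn equation; Flory--Huggins potential; conservative
noise; stochastic parabolicity; hypercontractivity.}

\begin{abstract}
We study the conserved Allen--Cahn equation on the torus, with a logarithmic type
potential and the conservative noise $\sum_k\div g_k(\varphi)\,\d\beta_k$.
Di Primio, Grasselli and Scarpa constructed martingale solutions up to dimension
three when the $g_k$ are small together with two derivatives, and proved uniqueness
in dimension one. We show that, in every dimension, a unique probabilistically and
analytically strong solution exists, with all the moments allowed by the initial
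datum, under the sole parabolicity condition $\sum_k g_k'\otimes g_k'<2I$.
For each given noise, this condition is also necessary for well-posedness with the
natural a priori estimate. Solutions are pathwise stable in $L^1$ and separate
instantly from the pure phases, with a deterministic threshold. The main tool is an
oscillation estimate for equations with rough transport noise, obtained from Gaussian
hypercontractivity.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Below a critical temperature, the two components of a binary mixture tend to
segregate. Phase-field models describe this process by an order parameter $\varphi$
with values in $[-1,1]$ and by the free energy
$\int(\frac12|\nabla\varphi|^2+F(\varphi))\,\d x$. The choice of $F$ dictated by
thermodynamics is the Flory--Huggins potential
\[
F_{\log}(s)=\theta\big[(1+s)\ln(1+s)+(1-s)\ln(1-s)\big]-\theta_0s^2,
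\qquad 0<\theta<\theta_0 .
\]
The $L^2$-gradient flow of the energy at fixed mass is the conserved Allen--Cahn
equation of Rubinstein and Sternberg \cite{RS}. Thermal fluctuations can be included
without losing mass conservation by perturbing the flux, as Cook \cite{Cook} did for
the Cahn--Hilliard equation. On the torus $\Td=\R^d/\mathbb Z^d$ this leads to
\begin{equation}\label{eq:ac}
\begin{cases}
\d\varphi+(\mu-\overline\mu)\,\d t=\div G(\varphi)\,\d W
 =\sum_k\div g_k(\varphi)\,\d\beta_k&\text{in }\Td\times(0,T),\\
\mu=-\Delta\varphi+F'(\varphi)&\text{in }\Td\times(0,T),\\
\varphi(0)=\varphi_0&\text{in }\Td,
\end{cases}
\end{equation}
where $\overline\mu$ is the spatial mean of $\mu$ and the noise is understood in the
It\^o sense.

Problem \eqref{eq:ac} and its Cahn--Hilliard counterpart were introduced by
Di Primio, Grasselli and Scarpa \cite{DGS}. They proved that the latter is well posed
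for $d\le3$. For \eqref{eq:ac}, with $L_G^2=\sum_k\|g_k\|_{W^{2,\infty}}^2$, they
obtained martingale solutions in $L^\infty_tH^1_x\cap L^2_tH^2_x$ when $d\le3$ and
$L_G^2$ lies below an unspecified constant \cite[Theorem 2.11]{DGS}. They proved
uniqueness when $d=1$ and $L_G^2<\frac12$ \cite[Theorem 2.8]{DGS}, and left higher
dimensions open.\footnote{We quote the 2023 preprint. To our recollection, the journal
version also covers uniqueness for $d=2$, again for small noise.}

Our purpose is to find the exact range in which \eqref{eq:ac} is well posed in that
class. It is described by the number
\begin{equation}\label{eq:kappa}
\kappa:=\max_{|s|\le1}\ \max_{|e|=1}\ \sum_k|g_k'(s)\cdot e|^2 .
\end{equation}
If $\kappa<2$, then in every dimension there is a unique strong solution, whatever
the size of the $g_k''$, and it obeys the natural a priori estimate with moments of any
order. If $\kappa\ge2$, this statement is false for every $G$.

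At the level of $L^2_tH^1_x$ solutions, the $L^1$ method is a known route to
uniqueness for quasilinear equations and for nonlinear gradient noise: see
Hofmanov\'a and Zhang \cite{HZ}, Dareiotis and Gess \cite{DG20}, Fehrman and Gess
\cite{FeG}, and Bechtel and Theewis \cite{BT}. These works do not cover a singular
potential with a mass constraint. We adapt their method, the additional observation
being that the nonlocal term does not destroy accretivity in $L^1$.

The real difficulty is regularity. In the estimate for $\|\nabla\varphi\|_{L^2}^2$,
the It\^o correction contains $\sum_k\int|g_k''(\varphi)\cdot\nabla\varphi|^2
|\nabla\varphi|^2$. For bounded $\varphi$ this term is exactly as strong as the
dissipation, which is why smallness is assumed in \cite{DGS}. To absorb it in general,
one needs $\varphi$ to oscillate little at small scales. A deterministic argument
would use the De Giorgi--Nash--Moser theorem. Here, however, the transport
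coefficients $g_k'(\varphi)$ are a priori only bounded, and no such theorem is
available. Dareiotis and Gerencs\'er \cite{DG17} proved almost sure continuity at each
fixed point. Agresti, Sauerbrey and Veraar \cite{ASV} proved H\"older continuity for
coefficients of class $C^{3+\delta}$, without moment bounds. They list rough
coefficients and moment bounds as open problems, and point out that the first is the
obstacle to regularity for nonlinear transport noise.

We prove a substitute that suffices for our purpose. The probability that $\varphi$ has
mean oscillation larger than $\eps$ at a given point and scale decays faster than any
power of the scale (Proposition \ref{prop:osc}). To see this, we follow the functionals
\[
\frac1a\log\int e^{a\varphi}\,\d\gamma+\frac1a\log\int e^{-a\varphi}\,\d\gamma
\]
along a backward heat kernel $\gamma$. The symmetric form cancels the nonlocal term and
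gives the singular potential a favourable sign. Large values of $a$ detect any
oscillation through a large dissipation, and they also make fluctuations unlikely.
Several ideas here are borrowed. Gaussian logarithmic functionals go back to Nash
\cite{Nash}, and letting $a$ grow in time is Gross's proof of hypercontractivity
\cite{Gross}. Lemma \ref{lem:gauss}(ii) plays the role of De Giorgi's isoperimetric
lemma. Averaging over scales is in the spirit of Krylov's square root law \cite{Kry}.

We do not prove H\"older continuity, and we do not discuss weaker notions of solution
in the degenerate case $\kappa=2$.

The paper is organized as follows. Section \ref{sec:main} contains the setting and the
statements. Uniqueness is proved in Section \ref{sec:unique}, existence and separation
in Section \ref{sec:exist}, regularity in Section \ref{sec:reg}, and optimality in
Section \ref{sec:sharp}.

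\section{Preliminaries and main results}\label{sec:main}

\subsection{Functional setting and notation}
\subsubsection*{Probabilistic framework}
We fix $T>0$, a stochastic basis $(\Omega,\mathscr F,(\mathscr F_t),\P)$ with the usual
conditions, and a cylindrical Wiener process $W=\sum_k\beta_ku_k$ on a separable Hilbert
space $U$. Conditional expectation and probability given $\mathscr F_0$ are denoted by
$\E_0$ and $\P_0$. Every continuous local martingale $M$ with $M_0=0$ satisfies
\begin{equation}\label{eq:expmart}
\E_0\exp\big(\lambda M_t-\tfrac12\lambda^2\langle M\rangle_t\big)\le1,\qquad\lambda\in\R .
\end{equation}

\subsubsection*{Functional spaces}
The dimension $d\ge1$ is arbitrary. We set $H=L^2(\Td)$ and $V=H^1(\Td)$, and write
$\|\cdot\|_q$ for the norm of $L^q(\Td)$ and $\cL^2$ for Hilbert--Schmidt operators.
Functions on $\Td$ are identified with periodic functions, and kernels on $\R^d$ are
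periodized when integrated over $\Td$. Let
\[
\Gamma_s(y)=(4\pi s)^{-d/2}e^{-|y|^2/4s},\qquad P_sv=\Gamma_s*v,\qquad
\cV_s[v]=P_s(v^2)-(P_sv)^2 .
\]
Thus $\cV_s[v](x)$ is the variance of $v$ under the Gaussian measure
$\gamma_{s,x}(\d y)=\Gamma_s(y-x)\,\d y$. The Hardy--Littlewood maximal operator $\fM$ is
bounded on $H$, and it dominates convolution with any radially decreasing probability
density. We shall also use Chebyshev's integral inequality: two nondecreasing functions
of the same random variable have nonnegative covariance.

\subsubsection*{It\^o's formula}
Let $v$ be progressively measurable, with paths in $C^0([0,T];H)\cap L^2(0,T;V)$, and let
\begin{equation}\label{eq:gen}
\d v=(\Delta v-f)\,\d t+\sum_k\sigma_k\,\d\beta_k,\qquad
f\in L^2(0,T;H),\quad\sigma\in L^2(0,T;\ell^2(H))\quad\text{a.s.}
\end{equation}
For $\phi\in C^2(\Td)$ and $\eta\in C^2(\R)$ with bounded $\eta''$ one has
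\begin{equation}\label{eq:ito}
\d\!\int\!\phi\,\eta(v)=\int\!\Big[\eta(v)\Delta\phi-\phi\,\eta'(v)f
-\phi\,\eta''(v)\Big(|\nabla v|^2-\frac12\sum_k\sigma_k^2\Big)\Big]\d t
+\sum_k\int\!\phi\,\eta'(v)\sigma_k\,\d\beta_k .
\end{equation}
This follows by mollifying in space, see \cite[Proposition A.1]{DHV}. The same proof
allows $\phi$ and $\eta$ to depend smoothly on time, with the usual extra term.

\subsection{Basic assumptions}
We work under the hypotheses of \cite{DGS}, except that we do not require $\Psi''$ to
diverge at $\pm1$.
\begin{itemize}
\item[\textbf{(A1)}] $F=\Psi+R$, where $\Psi\in C^0([-1,1])\cap C^2(-1,1)$ is strictly
convex, $\Psi'(s)\to\pm\infty$ as $s\to\pm1$, and $R\in C^2(\R)$ with $|R''|\le C_R$.
\item[\textbf{(A2)}] $G(v)u_k=g_k(v)$, where $g_k\in W^{2,\infty}(-1,1;\R^d)$ and
$L_G^2=\sum_k\|g_k\|_{W^{2,\infty}}^2<\infty$.
\end{itemize}
Moving an affine function into $R$, we assume $\Psi(0)=\Psi'(0)=0$. We extend each $g_k$
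to a $C^1$ function on $\R$ that is affine on both sides of $[-1,1]$. This changes neither
the maximum in \eqref{eq:kappa} nor the bounds on $g_k'$ and $g_k''$. The map
$\div G:H\to\cL^2(U,V^*)$ is then Lipschitz continuous. We put
\[
\nu:=1-\kappa/2 .
\]
If $\sigma_k=\div g_k(v)$ in \eqref{eq:ito}, then
$|\nabla v|^2-\frac12\sum_k\sigma_k^2\ge\nu|\nabla v|^2$. If moreover $\phi=1$, then
\emph{the stochastic integral vanishes}, because $\eta'(v)g_k'(v)\cdot\nabla v$ is a
divergence.

\subsection{Main results}
\begin{defin}\label{def:var}
An $\mathscr F_0$-measurable $\varphi_0:\Omega\to H$ is \emph{admissible} if
$\|\varphi_0\|_\infty\le1$ and $|\overline{\varphi_0}|\le1-\delta_0$ almost surely, for
some constant $\delta_0\in(0,1)$. A \emph{variational solution} of \eqref{eq:ac} is a
progressively measurable process $\varphi$ such that, almost surely,
\[
\varphi\in C^0([0,T];H)\cap L^2(0,T;V),\qquad|\varphi|<1\ \text{a.e.},\qquad
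F'(\varphi)\in L^2(0,T;H),
\]
and \eqref{eq:ac}, integrated in time, holds in $V^*$.
\end{defin}

\begin{defin}\label{def:strong}
Let $p\ge2$. A \emph{strong solution} is a variational solution such that
\[
\|\varphi\|_{L^\infty(0,T;V)}+\|\varphi\|_{L^2(0,T;H^2)}\in L^p(\Omega),\qquad
\|\mu\|_{L^2(0,T;H)}\in L^{p/2}(\Omega).
\]
\end{defin}
\noindent This is the notion of \cite[Definition 2.4]{DGS}, and the data considered there
are exactly the admissible data in $L^p(\Omega;V)$. Assumptions (A1)--(A2) are in force in
all statements. We begin with uniqueness.

\begin{thm}[uniqueness]\label{thm:unique}
Let $d\ge1$ and $\kappa<2$. Any two variational solutions satisfy, almost surely,
\[
\|\varphi_1(t)-\varphi_2(t)\|_1\le e^{2C_Rt}\|\varphi_1(0)-\varphi_2(0)\|_1
\qquad\forall\,t\in[0,T].
\]
\end{thm}

\begin{thm}[existence and separation]\label{thm:exist}
Let $d\ge1$ and $\kappa<2$. For every admissible $\varphi_0$ there is a variational
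solution on the given stochastic basis. Almost surely, it satisfies
\begin{equation}\label{eq:pathwise}
\int_0^T\big(\|\nabla\varphi\|_2^2+\|F'(\varphi)\|_2^2\big)\,\d t\le C,\qquad
\|\varphi(t)\|_\infty\le\varrho(t)<1\quad\forall\,t\in(0,T].
\end{equation}
The constant $C$ and the nonincreasing function $\varrho$ are deterministic, and $\varrho$
depends only on $F$ and $\delta_0$.
\end{thm}

The next two theorems are the main results of the paper.

\begin{thm}[strong solutions]\label{thm:strong}
Let $d\ge1$, $\kappa<2$ and $p\ge2$, and let $\varphi_0\in L^p(\Omega;V)$ be admissible.
Then \eqref{eq:ac} has a unique strong solution. Its paths lie in $C^0([0,T];V)$, one has
$\mu\in L^p(\Omega;L^2(0,T;H))$, and
\begin{equation}\label{eq:main}
\E\sup_{t\le T}\|\nabla\varphi(t)\|_2^p+\E\Big(\int_0^T\|\Delta\varphi\|_2^2\,\d t\Big)^{p/2}
\le C\big(1+\E\|\nabla\varphi_0\|_2^p\big),
\end{equation}
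where $C$ depends only on $d,p,T,\nu,L_G,C_R$.
\end{thm}

\begin{thm}[optimality]\label{thm:sharp}
Fix $d\ge1$, $p\ge2$, $T>0$, $F$ and $G$. The following are equivalent:
\begin{itemize}
\item[(i)] $\kappa<2$;
\item[(ii)] there is a constant $C$ such that, for every deterministic
$\varphi_0\in C^\infty(\Td)$ with $\|\varphi_0\|_\infty<1$, problem \eqref{eq:ac} has
exactly one strong solution, and this solution satisfies \eqref{eq:main}.
\end{itemize}
\end{thm}

\begin{remark}
Since $\kappa\le L_G^2$, the condition $L_G^2<2$ is sufficient, but it is far from
necessary. The single mode $g_1(s)=N^{-1}\sin(Ns)e_1$ has $\kappa=1$, while $L_G$ is of
order $N$. At $\kappa=2$ even existence of strong solutions can fail, see
Remark \ref{rem:endpoint}.
\end{remark}

\section{Proof of Theorem \ref{thm:unique}}\label{sec:unique}

Throughout Sections \ref{sec:unique}--\ref{sec:reg} we assume $\kappa<2$, that is, $\nu>0$.
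For $r,r'\in\R$ and $\xi,\xi'\in\R^d$ let
\[
\cQ=\cQ(r,r',\xi,\xi'):=|\xi-\xi'|^2-\frac12\sum_k|g_k'(r)\cdot\xi-g_k'(r')\cdot\xi'|^2 .
\]
The square root of the sum is at most $\sqrt\kappa\,|\xi-\xi'|+L_G|r-r'||\xi|$. Young's
inequality and $\kappa+\nu\le2$ therefore give
\begin{equation}\label{eq:Q1}
\cQ\ge\frac\nu2|\xi-\xi'|^2-\frac{L_G^2}{\nu}|r-r'|^2|\xi|^2 .
\end{equation}

\begin{lem}[Kato inequality]\label{lem:kato}
For $i=1,2$, let $v_i$ solve \eqref{eq:gen} with $f=f_i$ and $\sigma_k=\div g_k(v_i)$. Set
$w=v_1-v_2$, and let $0\le\phi\in C^2(\Td)$. Almost surely, for all $t$,
\begin{multline*}
\int\phi|w(t)|\le\int\phi|w(0)|+\int_0^t\!\!\int\big(|w|\Delta\phi-\phi\sign(w)(f_1-f_2)\big)\\
-\sum_k\int_0^t\!\!\int\sign(w)\nabla\phi\cdot\big(g_k(v_1)-g_k(v_2)\big)\,\d\beta_k .
\end{multline*}
\end{lem}
\begin{proof}
Apply \eqref{eq:ito} to $w$ with $\eta_\delta(r)=\sqrt{r^2+\delta^2}$. Since
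$r^2\eta_\delta''(r)\le\delta$, inequality \eqref{eq:Q1} gives
$-\eta_\delta''(w)\cQ\le C\delta|\nabla v_1|^2$. After an integration by parts, the $k$-th
stochastic integrand is
\[
-\int\big(\eta_\delta'(w)\nabla\phi+\phi\,\eta_\delta''(w)\nabla w\big)
\cdot\big(g_k(v_1)-g_k(v_2)\big).
\]
The part containing $\eta_\delta''$ is bounded by
$\|g_k'\|_\infty\int\phi\,|w|\eta_\delta''(w)|\nabla w|$. Now $|r|\eta_\delta''(r)\le1$, and
this quantity tends to $0$ for every $r$ as $\delta\to0$. By dominated convergence the
integrands converge almost surely in $L^2(0,T;\ell^2)$. Hence the stochastic integrals
converge uniformly in probability, and the claim follows.
\end{proof}

Suppose now that $f_i=\tilde f_i-\overline{\tilde f_i}$, where
$\tilde f_i=\psi(v_i)+R'(v_i)+e_i$ and $\psi$ is nondecreasing. The function
$\chi=\psi(v_1)-\psi(v_2)$ satisfies $\chi\sign(w)=|\chi|$. Since $|\Td|=1$,
\[
\int\sign(w)(\chi-\overline\chi)=\|\chi\|_1-\overline\chi\;\overline{\sign(w)}\ge0 .
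\]
Lemma \ref{lem:kato} with $\phi=1$ and Gronwall's lemma yield
\begin{equation}\label{eq:L1}
\|w(t)\|_1\le e^{2C_Rt}\Big(\|w(0)\|_1+2\int_0^t\|e_1-e_2\|_1\Big).
\end{equation}
The choice $\psi=\Psi'$, $e_1=e_2=0$ proves Theorem \ref{thm:unique}.\qed

\section{Proof of Theorem \ref{thm:exist}}\label{sec:exist}

\subsection{The approximation scheme}
Let $T_n\in C^1(\R)$ be odd and nondecreasing, with $T_n(r)=r$ on $[0,n]$, $T_n(r)\le r$
for $r\ge0$, and $T_n$ constant on $[n+1,\infty)$. Extend $\psi_n=T_n\circ\Psi'$ to $\R$ by
constants. Then $\psi_n\in C^1(\R)$ is nondecreasing and Lipschitz continuous, and its
primitive $\Psi_n$ vanishing at $0$ satisfies $0\le\Psi_n\le\Psi$ on $[-1,1]$. For $m>n$,
\begin{equation}\label{eq:trunc}
|\psi_m-\psi_n|\le|\psi_m|\,\mathbf 1_{\{|\psi_m|\ge n\}}\le\psi_m^2/n .
\end{equation}
With $f_n=\psi_n+R'$, we consider
\begin{equation}\label{eq:approx}
\d\varphi_n=\big(\Delta\varphi_n-f_n(\varphi_n)+\overline{f_n(\varphi_n)}\big)\d t
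+\div G(\varphi_n)\,\d W,\qquad\varphi_n(0)=\varphi_0 .
\end{equation}

Fix $n$, and let $v_N$ solve the projection of \eqref{eq:approx} onto trigonometric
polynomials of degree at most $N$. This is an SDE with Lipschitz coefficients. The
projection does not increase the $H$-norm, and $(v_N,\div g_k(v_N))_H=0$. Hence, pathwise,
\[
\|v_N(t)\|_2^2+2\nu\int_0^t\|\nabla v_N\|_2^2\le1+C_n\int_0^t(1+\|v_N\|_2^2).
\]
So $(v_N)$ obeys a deterministic bound in $L^\infty(0,T;H)\cap L^2(0,T;V)$. By the equation
and \cite[Lemma 2.1]{FG}, it is also bounded in $L^4(\Omega;W^{1/3,4}(0,T;V^*))$. By the
compact embeddings of \cite[Theorems 2.1, 2.2]{FG}, its laws are tight in
$L^2(0,T;H)\cap C^0([0,T];H^{-2})$.

The two nonlinearities are Lipschitz continuous from $H$ into $H$ and into
$\cL^2(U,V^*)$, respectively. Thus every limit in law of $(v_N,W,\varphi_0)$ is a
martingale solution of \eqref{eq:approx} with paths in $L^\infty(0,T;H)\cap L^2(0,T;V)$.
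These paths are continuous in $H$ by \cite[Theorem 4.2.5]{LR}. Pathwise uniqueness holds by
\eqref{eq:L1}. The Gy\"ongy--Krylov criterion \cite[Lemma 1.1]{GK} then shows that $v_N$
converges in probability to a solution $\varphi_n$ on the original basis. Testing with $1$
gives $\overline{\varphi_n(t)}=\overline{\varphi_0}$.

\subsection{Uniform estimates}
Here $C$ is deterministic and independent of $n$.

\subsubsection*{First estimate}
Use \eqref{eq:ito} with $\phi=1$ and $\eta(r)=r^2$. Put
$\chi_n=\psi_n(\varphi_n)-\overline{\psi_n(\varphi_n)}$. Chebyshev's inequality gives
$(\chi_n,\varphi_n)_H\ge0$, so by Gronwall's lemma
\begin{equation}\label{eq:est1}
\sup_{t\le T}\|\varphi_n(t)\|_2^2+\int_0^T\|\nabla\varphi_n\|_2^2\le C .
\end{equation}

\subsubsection*{Second estimate}
With $\phi=1$ and $\eta=\Psi_n$ we get
\[
\int_0^T\big(\|\chi_n\|_2^2+(R'(\varphi_n),\chi_n)_H\big)\le\int\Psi(\varphi_0)\le C,
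\]
so $\chi_n$ is bounded in $L^2(0,T;H)$. To control the mean we use the classical argument
found in \cite{MZ}. Distinguishing the cases $|r|\ge1-\delta_0/2$ and $|r|<1-\delta_0/2$,
one finds $\frac{\delta_0}2|\psi_n(r)|\le\psi_n(r)(r-\overline{\varphi_0})+C$. Therefore
$\frac{\delta_0}2\|\psi_n(\varphi_n)\|_1\le(\chi_n,\varphi_n-\overline{\varphi_0})_H+C$, and
\begin{equation}\label{eq:est2}
\int_0^T\|\psi_n(\varphi_n)\|_2^2\le C .
\end{equation}

\subsection{Passage to the limit}
For $m>n$, apply \eqref{eq:L1} to $\varphi_n$ and $\varphi_m$, with $\psi=\psi_n$, $e_1=0$
and $e_2=(\psi_m-\psi_n)(\varphi_m)$. By \eqref{eq:trunc} and \eqref{eq:est2},
\[
\sup_{t\le T}\|\varphi_n(t)-\varphi_m(t)\|_1\le C/n\qquad\text{a.s.}
\]
Interpolating with \eqref{eq:est1}, we find that $\varphi_n\to\varphi$ in
$L^2(\Omega\times(0,T);H)$, and almost everywhere along a subsequence. At points where
$|\varphi|\ge1$ we have $|\psi_n(\varphi_n)|\to\infty$. Hence \eqref{eq:est2} and Fatou's
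lemma give $|\varphi|<1$ almost everywhere. It follows that
$\psi_n(\varphi_n)\to\Psi'(\varphi)$ almost everywhere and weakly in $L^2$. Moreover
$\div G(\varphi_n)\to\div G(\varphi)$ in $L^2(\Omega\times(0,T);\cL^2(U,V^*))$. Thus
$\varphi$ solves \eqref{eq:ac} and satisfies the first bound in \eqref{eq:pathwise}. It is
continuous in $H$ by \cite[Theorem 4.2.5]{LR}.

\subsection{Separation}
Separation results are known without noise \cite{GP} and, with a random threshold, for
non-conservative noise \cite{BOS}. Here a barrier suffices. Let $s_*=1-\delta_0/2$ and
$\vartheta=\delta_0/4$. Since $\varphi\ge-1$ and $\overline\varphi\le1-\delta_0$, the set
$\{\varphi(t)\le s_*\}$ has measure at least $\vartheta$. Hence, for $y\in[s_*,1)$,
\[
\overline{\Psi'(\varphi)}\le\Psi'(y)-\vartheta\big(\Psi'(y)-\Psi'(s_*)\big)+X,\qquad
X:=\int\big(\Psi'(\varphi)-\Psi'(y)\big)_+ .
\]
Let $\Theta(y)=\vartheta(\Psi'(y)-\Psi'(s_*))-2C_R$, and let $y_\infty\in(s_*,1)$ be its
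zero. Let $y(t)$ solve $\dot y=-\Theta(y)$ with $y(0)\in(y_\infty,1)$. Apply \eqref{eq:ito}
with $\phi=1$ to smooth convex approximations of $(r-y(t))_+$. In the limit,
\[
\frac{\d}{\d t}\int(\varphi-y)_+
\le\int_{\{\varphi>y\}}\big(\overline{F'(\varphi)}-F'(\varphi)+\Theta(y)\big)
\le-X+X\,|\{\varphi>y\}|\le0 .
\]
Letting $y(0)\uparrow1$, we obtain $\varphi(t)\le\varrho_+(t)$, where $\varrho_+(t)<1$ is
defined for $t>0$ by $\int_{\varrho_+(t)}^1\d r/\Theta(r)=t$. The same argument applies to
$-\varphi$.\qed

\section{Proof of Theorem \ref{thm:strong}}\label{sec:reg}

Let $\varphi$ be the solution given by Theorem \ref{thm:exist}. The constants in this
section depend only on $d,T,\nu,L_G,C_R$ and on the parameters in the statement at hand.

\subsection{Gaussian inequalities}
Let $v\in V$ with $|v|\le1$, let $\gamma=\gamma_{s,x}$, and let $\cV=\cV_s[v](x)$. For
$a\in\R$ define
\begin{gather*}
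\Phi(a)=\log\int e^{av}\,\d\gamma,\qquad\rho_a=e^{av-\Phi(a)},\\
S(a)=\int\rho_a\log\rho_a\,\d\gamma=a\Phi'(a)-\Phi(a),\qquad
I(a)=sa^2\int|\nabla v|^2\rho_a\,\d\gamma .
\end{gather*}
For $a>0$ define also
\[
Z(a)=\frac{\Phi(a)+\Phi(-a)}a,\qquad J(a)=I(a)+I(-a).
\]
The measure $\gamma$ has covariance $2s$ times the identity. The logarithmic Sobolev
inequality \cite{Gross} and the Gaussian $L^1$ Poincar\'e inequality
\cite[Theorem 2.2]{Pis} then give
\begin{equation}\label{eq:LSI}
0\le S(a)\le I(a),\qquad
\int\Big|z-\int z\,\d\gamma\Big|\,\d\gamma\le2\sqrt s\int|\nabla z|\,\d\gamma
\quad\forall\,z\in W^{1,1}(\gamma).
\end{equation}

\begin{lem}\label{lem:gauss}
\textup{(i)} One has $0\le Z\le2$ and $0\le Z'(a)\le J(a)/a^2$. For $a\ge1$,
\[
e^{-2}\cV\le Z(a)\le ae^{2a}\cV .
\]
\textup{(ii)} For every $n\ge1$,
\[
\cV\le\frac{17}{\sqrt n}\Big(1+\frac1{2n}\int_0^{2n}I(e^\theta)\,\d\theta\Big).
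\]
\end{lem}
\begin{proof}
(i) The bounds on $Z$ are clear, and $Z'(a)=(S(a)+S(-a))/a^2$. Next, $\Phi''(a)$ is the
variance of $v$ under $\rho_a\gamma$, and $e^{-2|a|}\le\rho_a\le e^{2|a|}$. Therefore
$e^{-2|a|}\cV\le\Phi''(a)\le e^{2|a|}\cV$. It remains to use
$aZ(a)=\int_{-a}^a(a-|r|)\Phi''(r)\,\d r$ and the monotonicity of $Z$.

(ii) Let $a=e^\theta\ge1$, $\zeta=a(v-\Phi'(a))$ and $\Sigma(\theta)=S(e^\theta)$. Then
\[
\int\zeta\rho_a\,\d\gamma=0,\qquad
\int\zeta^2\rho_a\,\d\gamma=a^2\Phi''(a)=\Sigma'(\theta),\qquad
\nabla\rho_a=\rho_a\nabla\zeta .
\]
The function $z=(1-\zeta)\rho_a$ has mean $1$, and $\nabla z=-\zeta\rho_a\nabla\zeta$. By
\eqref{eq:LSI} and the Cauchy--Schwarz inequality,
\[
\int|\rho_a-1|\,\d\gamma\le\int|z-1|\,\d\gamma+\int|\zeta|\rho_a\,\d\gamma
\le\sqrt{\Sigma'}\big(2\sqrt{I(a)}+1\big)\le\sqrt{5\Sigma'(1+I(a))}.
\]
On the other hand,
\[
\int|\rho_a-1|\,\d\gamma\ge\int v(\rho_a-1)\,\d\gamma=\Phi'(a)-\Phi'(0)
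\ge\Phi'(1)-\Phi'(0)\ge e^{-2}\cV .
\]
Integrate over $\theta\in(0,n)$. Since $\Sigma$ is nonnegative and nondecreasing,
\eqref{eq:LSI} gives
$\int_0^n\Sigma'\le\Sigma(n)\le\frac1n\int_n^{2n}I(e^\theta)\,\d\theta$. Hence
\[
ne^{-2}\cV\le\Big(\frac5n\int_n^{2n}I\,\d\theta\Big)^{\frac12}
\Big(\int_0^n(1+I)\,\d\theta\Big)^{\frac12}
\le\frac12\sqrt{\frac5n}\int_0^{2n}(1+I)\,\d\theta .
\]
As $e^2\sqrt5<17$, the proof is complete.
\end{proof}

\subsection{Decay of oscillations}
\begin{prop}\label{prop:osc}
For all $\eps,q>0$ there is $C$ such that
\[
\P_0\big(\cV_s[\varphi(t)](x)>\eps^2\big)\le C\,(s/t)^q
\qquad\forall\,x\in\Td,\quad0<s\le t\le T .
\]
\end{prop}
\begin{proof}
Let $t_*=t+s$ and $\ell=\log(t_*/s)$, so that $e^{-\ell}\le s/t$. For $\tau\in[0,\ell]$ put
$\sigma=t_*e^{-\tau}$ and $r=t_*-\sigma$. Then $r$ runs from $0$ to $t$, and
$\d r=\sigma\,\d\tau$. We form the quantities of the previous subsection with
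$v=\varphi(r)$ and $\gamma=\gamma_{\sigma,x}$, and denote them by $\cV(\tau)$,
$Z(a,\tau)$, $J(a,\tau)$, and so on. We must estimate $\P_0(\cV(\ell)>\eps^2)$.

\smallskip\noindent\emph{Step 1: a differential inequality.}
Let $a=a(\tau)>0$ be deterministic and smooth, with $0\le\dot a\le\nu a/2$. Apply
\eqref{eq:ito} with $\eta(\varphi)=e^{\pm a\varphi}$ and $\phi=\Gamma_{t_*-r}(\cdot-x)$, for
which $\partial_r\phi+\Delta\phi=0$. Then take the logarithm, and discard its It\^o
correction, which is nonpositive. The result is
\[
\d\Phi(\pm a)\le\Big[-\nu I(\pm a)\pm\dot a\,\Phi'(\pm a)
\mp a\sigma\int\big(F'(\varphi)-\overline{F'(\varphi)}\big)\rho_{\pm a}\,\d\gamma\Big]\d\tau
+\d M^\pm,
\]
where
\[
\d M^\pm=\pm a\sum_k\Big(\int g_k'(\varphi)\cdot\nabla\varphi\;\rho_{\pm a}\,\d\gamma\Big)
\d\beta_k(r),\qquad\d\langle M^\pm\rangle\le\kappa I(\pm a)\,\d\tau .
\]
Add the two inequalities. The term $\overline{F'(\varphi)}$ cancels. The difference
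$\rho_a-\rho_{-a}$ is an increasing function of $\varphi$ with zero mean, so
$\int\Psi'(\varphi)(\rho_a-\rho_{-a})\,\d\gamma\ge0$ by Chebyshev's inequality. Also,
$|\int R'(\varphi)(\rho_a-\rho_{-a})\,\d\gamma|\le2C_R$. After division by $a$, the terms
containing $\dot a$ add up to $\dot aZ'(a)$, which is at most $\nu J(a)/(2a)$ by
Lemma \ref{lem:gauss}(i). With $M^a=M^++M^-$ we arrive at
\begin{equation}\label{eq:Z}
\d Z(a(\tau),\tau)\le\Big(-\frac{\nu}{2a}J(a,\tau)+4C_RTe^{-\tau}\Big)\d\tau+\frac1a\,\d M^a,
\qquad\d\langle M^a\rangle\le4J(a,\tau)\,\d\tau .
\end{equation}

\smallskip\noindent\emph{Step 2: the oscillation is small on average over the scales.}
For constant $a$, inequality \eqref{eq:Z} and $0\le Z\le2$ give
$\frac\nu2\int_0^\ell J(a,\tau)\,\d\tau\le Ca+M^a_\ell$. By \eqref{eq:expmart} with
$\lambda=\nu/8$,
\[
\E_0\exp\Big(\frac{\nu^2}{32}\int_0^\ell J(a,\tau)\,\d\tau\Big)\le e^{Ca}.
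\]
The right-hand side does not depend on $\ell$, and the factor $\nu^2/32$ does not depend on
$a$. Take $a=e^\theta$ and average over $\theta\in(0,2n)$. Jensen's inequality and
Lemma \ref{lem:gauss}(ii) yield
\[
\E_0\exp\Big(\frac{\nu^2}{32}\int_0^\ell\Big(\frac{\sqrt n}{17}\cV(\tau)-1\Big)\d\tau\Big)
\le\exp(Ce^{2n}).
\]
Given $\delta>0$, choose $n$ so that $\frac{\nu^2}{32}(\frac{\sqrt n}{17}\delta-1)\ge q$. Then
\begin{equation}\label{eq:avg}
\P_0\Big(\frac1\ell\int_0^\ell\cV(\tau)\,\d\tau>\delta\Big)\le C_{\delta,q}\,e^{-q\ell}.
\end{equation}

\smallskip\noindent\emph{Step 3: the last scale is controlled by the average.}
Let $K\ge1$. For each real $j\in[0,\ell]$, apply \eqref{eq:Z} on $[j,\ell]$ with
$a_j(\tau)=Ke^{\nu(\tau-j)/2}$. Since $Z$ is nondecreasing in $a$,
\[
Z(K,\ell)\le Z(a_j(\ell),\ell)\le Z(K,j)+Ce^{-j}+\int_j^\ell\frac{\d M^{a_j}}{a_j}
-\frac\nu2\int_j^\ell\frac{J(a_j,\tau)}{a_j}\,\d\tau .
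\]
Integrate in $j$, using the stochastic Fubini theorem. This is legitimate because, for fixed
$s$ and $t$, the stochastic integrands are bounded in $\ell^2$ by a multiple of
$\|\nabla\varphi\|_2$. We get
\begin{equation}\label{eq:last}
\ell\,Z(K,\ell)\le\int_0^\ell Z(K,j)\,\d j+C+\mathcal M_\ell-\frac\nu2\mathcal A,\qquad
\mathcal A=\int_0^\ell\!\!\int_0^\tau\frac{J(a_j(\tau),\tau)}{a_j(\tau)}\,\d j\,\d\tau,
\end{equation}
where $\mathcal M$ is a continuous martingale. Since
$\int_0^\tau a_j(\tau)^{-1}\d j\le2/(\nu K)$, the Minkowski and Cauchy--Schwarz inequalities
give
\[
\langle\mathcal M\rangle_\ell\le\int_0^\ell
\Big(\int_0^\tau\frac{2\sqrt{J(a_j,\tau)}}{a_j}\,\d j\Big)^2\d\tau\le\frac8{\nu K}\mathcal A .
\]
Hence \eqref{eq:expmart} with $\lambda=\nu^2K/8$ implies
\begin{equation}\label{eq:fluct}
\E_0\exp\Big(\frac{\nu^2K}8\Big(\mathcal M_\ell-\frac\nu2\mathcal A\Big)\Big)\le1 .
\end{equation}
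By \eqref{eq:last} and Lemma \ref{lem:gauss}(i),
\[
e^{-2}\cV(\ell)\le\frac{Ke^{2K}}\ell\int_0^\ell\cV(\tau)\,\d\tau
+\frac1\ell\Big(C+\mathcal M_\ell-\frac\nu2\mathcal A\Big).
\]
If $\cV(\ell)>\eps^2$, one of the two terms on the right exceeds $c:=e^{-2}\eps^2/2$. Choose
$K$ with $\nu^2Kc/8\ge q$. For the second term, this event has conditional probability at
most $Ce^{-q\ell}$ by \eqref{eq:fluct}. For the first term the same bound follows from
\eqref{eq:avg} with $\delta=cK^{-1}e^{-2K}$.
\end{proof}

\begin{remark}
The proof used neither the divergence structure of the noise nor any regularity of the
coefficients $g_k'(\varphi)$. It applies to bounded solutions driven by any progressively
measurable transport noise $\sum_kb_k\cdot\nabla\varphi\,\d\beta_k$ with
$\sum_k|b_k\cdot e|^2\le\kappa<2$ for all unit vectors $e$.
\end{remark}

\subsection{The initial layer}
Proposition \ref{prop:osc} degenerates as $t\to0$, and for $d\ge2$ the datum need not be
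continuous. We compensate for this by propagating a local bound on $\nabla\varphi_0$. Let
$\fm=\fM|\nabla\varphi_0|$.

\begin{lem}\label{lem:layer}
For $n\ge2$, $t\in(0,T]$ and $t\le s\le\max\{1,T\}$,
\[
\E_0\big(\cV_s[\varphi(t)](x)\big)^n\le C\big(\sqrt s\,\fm(x)\big)^n .
\]
\end{lem}
\begin{proof}
The weight $\phi_s(y)=s^{-d/2}\exp(-\sqrt{1+|y|^2/s})$ satisfies
$|\nabla\phi_s|\le s^{-1/2}\phi_s$ and $|\Delta\phi_s|\le Cs^{-1}\phi_s$. For $z\in\R^d$ let
\[
Y_z(r)=\int_{\R^d}\phi_s(y-x)\,|\varphi(r,y+z)-\varphi(r,y)|\,\d y .
\]
The translate $\varphi(\cdot+z)$ solves the same equation, with the same nonlocal term.
Lemma \ref{lem:kato} and the monotonicity of $\Psi'$ give
\[
Y_z(r)\le Y_z(0)+\frac Cs\int_0^rY_z+M_r,\qquad\d\langle M\rangle\le\frac{L_G^2}sY_z^2\,\d r .
\]
Since $t\le s$ and $Y_z$ is bounded, the Burkholder--Davis--Gundy and Gronwall inequalities
yield $\E_0Y_z(t)^n\le CY_z(0)^n$. For $\theta\in[0,1]$ we have
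$\phi_s(y-\theta z)\le s^{-d/2}e^{(|z|-|y|)/(2\sqrt s)}$, and therefore
\[
Y_z(0)\le|z|\int_0^1\!\!\int_{\R^d}\phi_s(y-x-\theta z)|\nabla\varphi_0(y)|\,\d y\,\d\theta
\le C|z|e^{|z|/(2\sqrt s)}\,\fm(x).
\]
Finally, $|\varphi|\le1$ and $\Gamma_s(y)\Gamma_s(y+z)\le C\phi_s(y)\phi_s(z)$, so that
\[
\cV_s[\varphi(t)](x)
=\frac12\iint|\varphi(t,y)-\varphi(t,y')|^2\,\gamma_{s,x}(\d y)\,\gamma_{s,x}(\d y')
\le C\int_{\R^d}\phi_s(z)Y_z(t)\,\d z .
\]
Minkowski's inequality concludes the proof.
\end{proof}

Call a scale $s$ \emph{dyadic} if $s=4^{-j}$ for an integer $j\ge0$. For $\eps\in(0,1)$
define
\[
b_\eps(t,x)=1+\sum_{s\ \mathrm{dyadic}}s^{-1/2}\,
\mathbf 1_{\{\cV_s[\varphi(t)](x)>\eps^2\}} .
\]
Since $\cV_s\le1$, every dyadic $s$ satisfies
\begin{equation}\label{eq:b}
\sqrt{\cV_s[\varphi(t)]}\le\eps+\sqrt s\,b_\eps(t,\cdot).
\end{equation}

\begin{prop}\label{prop:b}
For all $p\ge2$ and $\eps\in(0,1)$,
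\[
\E_0\Big(\int_0^T\|b_\eps(t)\|_4^4\,\d t\Big)^{p/2}\le C\big(1+\|\nabla\varphi_0\|_2^p\big).
\]
\end{prop}
\begin{proof}
Let $\Lambda(t,x)=\min\{t^{-1/2},\fm(x)\}$ and $\pi_s=\P_0(\cV_s[\varphi(t)](x)>\eps^2)$. We
claim that, for every $n\ge2$ and $s\le1$,
\begin{equation}\label{eq:tail}
\pi_s\le C(\sqrt s\,\Lambda)^n .
\end{equation}
The bound $\pi_s\le C(s/t)^{n/2}$ is Proposition \ref{prop:osc} if $s\le t$, and is trivial
otherwise. The bound $\pi_s\le C(\sqrt s\,\fm)^n$ follows from Lemma \ref{lem:layer} if
$s\ge t$. If $s<t$, then $\Gamma_s\le(t/s)^{d/2}\Gamma_t$, hence
$\cV_s\le(t/s)^{d/2}\cV_t$. Lemma \ref{lem:layer} with exponent $2n$ gives
\[
\pi_s\le C(t/s)^{n(d+1)}(\sqrt s\,\fm)^{2n}.
\]
Multiply this by the bound of Proposition \ref{prop:osc} with $q=n(d+1)$ and take square
roots. This proves \eqref{eq:tail}.

With $n=4p$ we obtain
\[
(\E_0b_\eps^{2p})^{1/2p}\le1+C\sum_{j\ge0}2^j\min\{1,4^{-j}\Lambda^2\}\le C(1+\Lambda).
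\]
Since $\int_0^\infty\min\{t^{-2},\fm^4\}\,\d t=2\fm^2$, Minkowski's inequality yields
\[
\Big[\E_0\Big(\int_0^T\|b_\eps\|_4^4\Big)^{p/2}\Big]^{2/p}
\le C\int_0^T\!\!\int(1+\Lambda^4)\le C(1+\|\fm\|_2^2)\le C(1+\|\nabla\varphi_0\|_2^2).
\qedhere
\]
\end{proof}

\subsection{An interpolation inequality}
We do not yet know that $\varphi(t)\in H^2$, so we work with differences. For $v\in V$ with
$|v|\le1$, and with double integrals over $\Td\times\Td$, set
\[
\cD_h=\frac1h\iint\Gamma_h(x-y)|\nabla v(x)-\nabla v(y)|^2,\qquad
\cN_h=\frac1{h^2}\iint\Gamma_{2h}(x-y)|v(x)-v(y)|^4 .
\]
In Fourier variables, with $\lambda_m=4\pi^2|m|^2$,
\begin{equation}\label{eq:fourier}
\cD_h=\frac2h\sum_m\lambda_m(1-e^{-h\lambda_m})|\hat v_m|^2
\ge\frac1h\sum_m\lambda_m\min\{1,h\lambda_m\}|\hat v_m|^2 .
\end{equation}

\begin{lem}\label{lem:interp}
Let $\eps\in(0,1)$, and let $b\ge1$ be a function such that
$\sqrt{\cV_s[v]}\le\eps+\sqrt s\,b$ for all dyadic $s$. Then, for all dyadic $h$,
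\[
\cN_h\le C\big(\eps^2\cD_h+\|b\|_4^4\big),\qquad C=C(d).
\]
\end{lem}
\begin{proof}
Splitting $v=(v-P_hv)+P_hv$, we have
$\cN_h\le Ch^{-2}\|v-P_hv\|_4^4+C\|\nabla P_hv\|_4^4$.

For the first term, write $v-P_hv=\sum_sv_s$, where $v_s=P_{s/4}v-P_sv$ and the sum is over
dyadic $s\le h$. From $\Gamma_{s/4}\le2^d\Gamma_s$ we get
$|v_s|\le2^d\sqrt{\cV_s[v]}\le2^d(\eps+\sqrt s\,b)$. Hence
$v_s^4\le C(\eps^2v_s^2+s^2b^4)$. By \eqref{eq:fourier},
\[
\|v_s\|_2^2\le\sum_m\min\{1,s\lambda_m\}^2|\hat v_m|^2\le sh\,\cD_h .
\]
Thus $\|v_s\|_4^4\le Csh(\eps^2\cD_h+\|b\|_4^4)$. Summing the fourth roots over $s$ gives the
required bound.

For the second term we use Hedberg's device \cite{Hed}. Let $\mathfrak n=\fM(\Delta P_hv)$.
We have $|\nabla P_sv|\le Cs^{-1/2}\sqrt{\cV_s[v]}$ and $|\nabla P_rf|\le Cr^{-1/2}\fM f$, as
well as
\[
\nabla P_hv=\nabla P_sv-\int_0^{s-h}\nabla P_r\Delta P_hv\,\d r .
\]
Therefore, for every dyadic $s\ge h$,
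\[
|\nabla P_hv|\le C\big(\eps s^{-1/2}+b+\sqrt{s-h}\;\mathfrak n\big).
\]
At each point, take $s=1$ if $\eps/\mathfrak n\ge1$, take $s=h$ if $\eps/\mathfrak n<h$, and
otherwise take $s$ with $s\le\eps/\mathfrak n<4s$. In all cases
$|\nabla P_hv|\le C(\sqrt{\eps\mathfrak n}+b)$. Finally,
$\|\mathfrak n\|_2^2\le C\|\Delta P_hv\|_2^2\le C\cD_h$ by \eqref{eq:fourier}.
\end{proof}

\subsection{The energy estimate and conclusion}
Fix a dyadic $h$, and let $\cD_h$, $\cN_h$ refer to $v=\varphi(t)$. We abbreviate
\[
r=\varphi(x),\quad r'=\varphi(y),\quad w=r-r',\quad
\xi=\nabla\varphi(x),\quad\xi'=\nabla\varphi(y),
\]
and set
\[
\cE_h=\frac1h\iint\Gamma_h(x-y)\,\eta(w),\qquad\eta(w)=w^2+Aw^4,\qquad
A=\frac{L_G^2}{6\nu^2}.
\]
The quartic term is the usual remedy for quadratic growth in the gradient. It will absorb the
error term in \eqref{eq:Q1}. Apply \eqref{eq:ito} to $\varphi-\varphi(\cdot+z)$ and integrate
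against $h^{-1}\Gamma_h(z)\,\d z$. The nonlocal term cancels, and $\Psi'$ has a favourable
sign. Since $w\eta'(w)\le4\eta(w)$, we obtain
\begin{equation}\label{eq:E0}
\d\cE_h+\frac1h\iint\Gamma_h\,\eta''(w)\,\cQ\;\d t\le4C_R\,\cE_h\,\d t+\sum_km_k\,\d\beta_k,
\end{equation}
where $m_k=h^{-1}\iint\Gamma_h\,\eta'(w)\,(g_k'(r)\cdot\xi-g_k'(r')\cdot\xi')$.

\subsubsection*{The dissipation}
Expanding the squares in $\cQ$ gives a second lower bound,
\[
\cQ\ge\nu|\xi|^2-\xi\cdot B(r,r')\xi',\qquad
B(r,r')=2\,\mathrm{Id}-\sum_kg_k'(r)\otimes g_k'(r').
\]
We have $\eta''=2+12Aw^2$. Use \eqref{eq:Q1} for the first summand and the new bound for the
second. By the choice of $A$ the terms in $w^2|\xi|^2$ cancel, so
\[
\eta''(w)\,\cQ\ge\nu|\xi-\xi'|^2-12A\,w^2\,\xi\cdot B(r,r')\xi' .
\]
The matrix
\[
\widetilde B(r,r')=-\int_{r'}^r\!\!\int_{\varsigma'}^r(\varsigma-\varsigma')^2
B(\varsigma,\varsigma')\,\d\varsigma\,\d\varsigma'
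\]
satisfies $\partial_r\partial_{r'}\widetilde B=w^2B$ and $|\widetilde B|\le Cw^4$. Hence
$w^2\xi\cdot B\xi'=\sum_{i,j}\partial_{x_i}\partial_{y_j}
\widetilde B_{ij}(\varphi(x),\varphi(y))$. Integrate by parts in $x$ and in $y$, and use
$|D^2\Gamma_h|\le Ch^{-1}\Gamma_{2h}$. This gives
\begin{equation}\label{eq:E1}
\frac1h\iint\Gamma_h\,\eta''(w)\,\cQ\ge\nu\cD_h-C\cN_h .
\end{equation}

\subsubsection*{The martingale}
We have
\begin{align*}
\eta'(w)\,g_k'(r)\cdot\xi&=\div_x\int_{r'}^r\eta'(\varsigma-r')g_k'(\varsigma)\,\d\varsigma,\\
-\eta'(w)\,g_k'(r')\cdot\xi'&=\div_y\int_{r'}^r\eta'(r-\varsigma)g_k'(\varsigma)\,\d\varsigma .
\end{align*}
An integration by parts yields
\[
m_k=-\frac1h\iint\nabla\Gamma_h(x-y)\cdot
\int_{r'}^r\big[\eta'(\varsigma-r')-\eta'(r-\varsigma)\big]g_k'(\varsigma)\,\d\varsigma .
\]
The bracket has zero integral in $\varsigma$, so $g_k'(\varsigma)$ may be replaced by
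$g_k'(\varsigma)-g_k'(r)$. The inner integral is thus bounded by $C\|g_k''\|_\infty|w|^3$.
Since $|\nabla\Gamma_h|\le Ch^{-1/2}(\Gamma_h\Gamma_{2h})^{1/2}$, the Cauchy--Schwarz
inequality gives
\begin{equation}\label{eq:E2}
\sum_km_k^2\le C\,\cE_h\,\cN_h .
\end{equation}

\subsubsection*{Conclusion}
Insert \eqref{eq:E1} into \eqref{eq:E0} and multiply by $e^{-4C_Rt}$. The
Burkholder--Davis--Gundy inequality, \eqref{eq:E2} and Young's inequality give
\[
\E_0\sup_{t\le T}\cE_h^{p/2}+\E_0\Big(\int_0^T\cD_h\Big)^{p/2}
\le C\,\cE_h(0)^{p/2}+C\,\E_0\Big(\int_0^T\cN_h\Big)^{p/2},
\]
with $C$ independent of $h$. For fixed $h$, all terms are finite by \eqref{eq:pathwise}. By
\eqref{eq:b} and Lemma \ref{lem:interp}, $\cN_h\le C(\eps^2\cD_h+\|b_\eps\|_4^4)$. Fix $\eps$
so small that the term with $\cD_h$ is absorbed on the left. Since
$\cE_h(0)\le C\|\nabla\varphi_0\|_2^2$, Proposition \ref{prop:b} yields
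\[
\E_0\sup_{t\le T}\cE_h^{p/2}+\E_0\Big(\int_0^T\cD_h\Big)^{p/2}
\le C\big(1+\|\nabla\varphi_0\|_2^p\big).
\]
As $h\downarrow0$, Fourier expansion shows that $\cD_h\uparrow2\|\Delta\varphi\|_2^2$ and
$h^{-1}\iint\Gamma_hw^2\uparrow2\|\nabla\varphi\|_2^2$. Monotone convergence proves
\eqref{eq:main}.

Together with \eqref{eq:pathwise}, this gives $\mu\in L^p(\Omega;L^2(0,T;H))$. Moreover
$\|\nabla\varphi\|_4^4\le C\|\varphi\|_\infty^2\|\Delta\varphi\|_2^2$, so that
$\div G(\varphi)\in L^2(\Omega\times(0,T);\cL^2(U,V))$. Continuity in $V$ now follows from
\cite[Theorem 4.2.5]{LR}, applied in the triple $H^2\subset V\subset H$. Uniqueness is
contained in Theorem \ref{thm:unique}.\qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Theorem \ref{thm:strong} shows that (i) implies (ii), because its constant does not depend on
$\delta_0$. Suppose that (ii) holds and that $\kappa\ge2$. By \eqref{eq:main} and Markov's
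inequality there is $C_1\ge1$ with the following property. For each datum as in (ii) with
$\|\nabla\varphi_0\|_2\le1$, the event
\[
\Omega_1=\Big\{\sup_{t\le T}\|\nabla\varphi(t)\|_2^2+\int_0^T\|\Delta\varphi\|_2^2\le C_1\Big\}
\]
has positive probability. Put $\delta=1/(8C_1)$. The sum in \eqref{eq:kappa} is continuous in
$(s,e)$, and rational directions are dense. Hence there are a compact interval
$\mathcal I\subset(-1,1)$ with midpoint $s_0$ and nonempty interior, and a vector
$m\in\mathbb Z^d\setminus\{0\}$, such that
\[
\sum_k|g_k'(s)\cdot m|^2\ge(2-\delta)|m|^2\qquad\forall\,s\in\mathcal I .
\]
For a large integer $N$, let $\lambda=2\pi N|m|$ and
$\varphi_0(x)=s_0+\lambda^{-1}\sin(2\pi Nm\cdot x)$. Then $\|\nabla\varphi_0\|_2^2=\frac12$ and
$\|\varphi_0-s_0\|_2^2=\frac12\lambda^{-2}$.

By uniqueness, the solution is invariant under all translations $z$ with
$Nm\cdot z\in\mathbb Z$. It therefore has the form $\varphi(t,x)=v(t,Nm\cdot x)$, where
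$v(t,\cdot)$ is $1$-periodic with mean $s_0$. In particular $\nabla\varphi$ is parallel to $m$.
The one-dimensional Sobolev and Wirtinger inequalities give
\begin{equation}\label{eq:wirt}
\|\varphi-s_0\|_\infty\le\frac{2\pi}\lambda\|\nabla\varphi\|_2,\qquad
\lambda^2\|\varphi-s_0\|_2\le\lambda\|\nabla\varphi\|_2\le\|\Delta\varphi\|_2 .
\end{equation}
For large $N$, it follows that on $\Omega_1$ the solution takes its values in $\mathcal I$.
There $F'$ is Lipschitz continuous, with constant $L$, say. Apply \eqref{eq:ito} with $\phi=1$
and $\eta(r)=(r-s_0)^2$, so that the stochastic integral vanishes. On $\Omega_1$, for all
$t\le T$ and $N$ large, \eqref{eq:wirt} gives
\[
\|\varphi(t)-s_0\|_2^2
\ge\frac1{2\lambda^2}-\delta\int_0^T\|\nabla\varphi\|_2^2-2L\int_0^T\|\varphi-s_0\|_2^2
\ge\frac1{2\lambda^2}-\frac{\delta C_1}{\lambda^2}-\frac{2LC_1}{\lambda^4}
\ge\frac1{4\lambda^2}.
\]
Using \eqref{eq:wirt} once more, we find
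$C_1\ge\int_0^T\|\Delta\varphi\|_2^2\ge T\lambda^2/4$. This is false for large $N$.\qed

\begin{remark}\label{rem:endpoint}
Let $d=1$, $g_1(s)=\sqrt2\,s$ and $g_k=0$ for $k>1$, so that $\kappa=2$. Let $\varphi_0\in V$ be
deterministic and not of class $C^1$, with $\|\varphi_0\|_\infty<1$. Suppose that $\varphi$ is a
strong solution. It\^o's formula for the Fourier coefficients shows that
$v(t,x)=\varphi(t,x-\sqrt2\,\beta_1(t))$ solves $\partial_tv=-F'(v)+\overline{F'(v)}$. For small
$t$, therefore, $v(t)=X_t\circ\varphi_0$, where $X_t$ is the flow of a scalar ODE and is a $C^1$
diffeomorphism near the range of $\varphi_0$. Then $v(t)\notin C^1$, which contradicts
$v(t)\in H^2$ for almost every $t$. So no strong solution exists.
\end{remark}

\end{document}
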